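\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\def\QED{\quad q.e.d.}
\def\Z{\mathbb{Z}}
\def\epsi{\varepsilon}
\def\diam{\operatorname{diam}}
\def\Prob{\operatorname{Prob}}

\begin{document}
\sloppy

\begin{center}
\large\bf
A Gibbs phase rule for monotonic cellular automata\\
and the weak Gibbsianness of Toom's phases
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a phase rule for monotonic random cellular automata on $\{0,1\}^{\Z^d}$, $d>1$, with positive transition probabilities. Suppose that some invariant measure is Gibbsian for a short-range potential, that is, one with finite first moment. Then, at any noise level, a thick slab of the upper phase costs exactly as much inside the lower phase as the reverse fluctuation does. A bias moves these two costs in opposite directions, so two given phases with positive slab cost are short-range Gibbsian for at most one value of the bias. In particular, for every planar eroder with two stable phases, all small noises outside one Lipschitz hypersurface leave no short-range Gibbsian invariant measure. We also prove that, in every dimension and for all small noises, the stable phases of eroders are weakly Gibbsian, for a common potential that decays exponentially on typical configurations.
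\end{abstract}

{\bf Key words:~} Gibbs phase rule, non-Gibbsian and weakly Gibbsian measures, cellular automata, eroders, Toom's model, surface tension.

\section{Introduction}

A random cellular automaton can keep two invariant measures while its transition probabilities vary over an open set. Toom proved this for the North-East-Center (NEC) majority rule, and for all monotonic rules that erode finite islands of either spin \cite{too80}. In equilibrium, by contrast, the Gibbs phase rule confines the coexistence of two phases to a hypersurface. Bennett and Grinstein \cite{BG} drew attention to this difference. Van Enter, Fern\'andez and Sokal \cite{EFS} conjectured that when a non-reversible automaton has several invariant measures, these are typically non-Gibbsian. The difference alone is not a proof: a Hamiltonian for the invariant measures might depend on the noise in such a way as to remain on its own coexistence surface.

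Gibbsianness is known at high noise \cite{LMS} and under detailed balance \cite{MV}. In the other direction, Fern\'andez and Toom \cite{FT} proved non-Gibbsianness for a large class of eroders whose noise only turns zeros into ones; see \cite{Pon} for further estimates. They showed that the probability of a large ball of ones is not exponentially small in its volume. This cannot happen when all transition probabilities are positive, and they left that case open.

Here we prove a phase rule for monotonic automata with positive transition probabilities. We compare the cost $\tau_1$, per unit area, of a thick slab of the upper phase inside the lower phase with the cost $\tau_0$ of the opposite fluctuation. If some invariant measure is Gibbsian for a short-range potential, then $\tau_0=\tau_1$ (Theorem \ref{t.rec}). This holds in every dimension $d>1$ and at every noise level, and it needs no information about the shape of interfaces. A bias towards ones lowers $\tau_1$ and raises $\tau_0$. Hence two given phases with positive slab cost are short-range Gibbsian for at most one value of the bias (Theorem \ref{t.rule}). For every planar eroder with two stable phases, the small noises that admit a short-range Gibbsian invariant measure therefore lie on a single hypersurface (Theorem \ref{t.plane}). This proves the conjecture of \cite{EFS} for these automata and potentials. A solvable model of Domany \cite{Dom} shows that exceptional noises do occur.

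Our second result is positive. Following Dobrushin, one may ask only that the Hamiltonian converge on a set of full measure \cite{DS,MRV}. Depoorter and Maes \cite{DM} established this weak Gibbs property for Stavskaya's one-dimensional automaton. We prove it for every eroder, with small one-sided or two-sided noise (Theorem \ref{t.weak}). The potential decays exponentially beyond a random radius with exponential tails. When two phases are stable, one potential serves for both. Thus the phases of a generic noisy planar eroder have a common Hamiltonian that is exponentially local on typical configurations, and have none that is uniformly of short range.

Our negative results have two limitations. They do not exclude summable potentials with infinite first moment, and they do not decide the NEC model with exactly symmetric noise.

\section{Simple examples}\label{s.simple}

The following examples, all on $\{0,1\}^{\Z^2}$, illustrate the results and the mechanism behind them.

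\paragraph{Example 1: The NEC model with two-sided noise.}
Each site takes the majority of its own spin and those of its northern and eastern neighbors. Then, independently, each 0 turns into 1 with probability $p$ and each 1 turns into 0 with probability $q$. For small $p,q>0$ there are an invariant measure $\mu_0$ with mostly zeros and another, $\mu_1$, with mostly ones. A thick strip of length $L$ of the phase $\mu_1$ appears in $\mu_0$ with probability about $e^{-\tau_1L}$, and $\tau_0$ is defined symmetrically. Suppose that both phases obey one short-range Hamiltonian.
\begin{itemize}
\item[(i)] In $\mu_0$ the noise can produce two distant parallel strips of ones, with zeros between them, with probability about $e^{-2\tau_1L}$.
\item[(ii)] Seen from inside these strips, the gap is a strip of zeros in the phase $\mu_1$. Filling it therefore multiplies the probability by about $e^{\tau_0L}$.
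\item[(iii)] The outcome is a single strip of ones, whose probability is at most about $e^{-\tau_1L}$.
\end{itemize}
Hence $\tau_0\le\tau_1$, and by symmetry of the argument $\tau_0=\tau_1$. But if $p>q$, ones are cheaper to produce than zeros and $\tau_1<\tau_0$. Once these steps are made rigorous, it follows that for small $p\ne q$ no invariant measure is short-range Gibbsian.

\paragraph{Example 2: Rules without symmetry.}
The rule
\[
\max\bigl\{\min(x_{(0,0)},x_{(1,0)}),\ \min(x_{(0,1)},x_{(1,1)})\bigr\}
\]
also erodes islands of either spin. So does the third example of \cite{FT}, which falls outside the theory of that paper. With the noise of Example 1, each of these rules is short-range Gibbsian for at most one pair $(p,q)$ on each line $p+q=\text{const}$ near the origin.

\paragraph{Example 3: An exceptional noise.}
Use spins $\pm1$, let $s_i$ be the sum of the three NEC spins at $i$, and let the new spin be $\pm1$ with probability proportional to $e^{\pm(\beta s_i+h)}$. For $h=0$ this is Domany's model \cite{Dom}. On a torus it maps the weight $\prod_i\cosh\beta s_i$ to the same product over reflected triangles. Both products are proportional to the Boltzmann weight of one nearest-neighbor Ising model on the triangular lattice, so there is an invariant Gibbs measure. For large $\beta$ and $0<|h|\le\beta/2$ the two phases persist, and Theorem \ref{t.plane} shows that no invariant measure is short-range Gibbsian.

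\section{Short-range potentials and the cost of slabs}\label{s.slab}

Let $d>1$ and $\Omega=\{0,1\}^{\Z^d}$. Distances are taken in the maximum norm, and $(\sigma_ix)_j=x_{i+j}$. We write $\bar x_V$ for the average of $x$ over a finite set $V$.

Fix an integer $\rho\ge1$. A \emph{transition function} is a non-decreasing function $\theta:\Omega\to[0,1]$ of the spins $x_i$ with $\|i\|\le\rho$. It is \emph{positive} if $0<\theta<1$. The automaton $P_\theta$ updates all sites independently, putting 1 at $i$ with probability $\theta(\sigma_ix)$. We realize it with independent variables $U(i,t)$, uniform on $(0,1]$, through
\begin{equation}\label{e.traj}
X(i,t)=1\iff U(i,t)\le\theta\bigl(\sigma_iX(\cdot,t-1)\bigr).
\end{equation}
Start at time $-T$ from all zeros or from all ones. As $T\to\infty$ these two processes converge monotonically to the \emph{lower} and \emph{upper} solutions of (\ref{e.traj}). The configurations at time 0 satisfy, in the obvious notation,
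\[
X^{0,T}\le X^0\le X^1\le X^{1,T}.
\]
The laws $\mu_0,\mu_1$ of $X^0,X^1$ are the smallest and largest invariant measures. They are translation-invariant and mixing, being factors of an independent field. Their densities of ones are denoted $m_0,m_1$.

A \emph{potential} is a translation-invariant family of functions $\Phi_A$ of $x_A$, indexed by finite sets $A$. For finite $Q$ put $H_Q=\sum_{A\cap Q\neq\emptyset}\Phi_A$. Let $\gamma_Q(\cdot|\xi)$ be the law on $\{0,1\}^Q$ proportional to $e^{-H_Q}$, the spins outside $Q$ being $\xi$. A measure is \emph{Gibbsian} for $\Phi$ if these are its conditional laws. We call $\Phi$ \emph{short-range} if
\begin{equation}\label{e.short}
\sum_{A\ni0}(1+\diam A)\,\|\Phi_A\|_\infty<\infty .
\end{equation}
This class contains all potentials of finite range, and pair potentials decaying like $r^{-s}$ with $s>d+1$. We call $\theta$ \emph{short-range Gibbsian} if some invariant measure of $P_\theta$ is Gibbsian for a short-range potential.

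We use the following dichotomy \cite{MV,DLR}. \emph{If $\theta$ is positive and one translation-invariant invariant measure is Gibbsian for an absolutely summable potential, then all translation-invariant invariant measures are Gibbsian for that potential.} Any invariant Gibbs measure yields a translation-invariant one, by averaging its translates and taking a limit point. So if a positive $\theta$ is short-range Gibbsian, then $\mu_0$ and $\mu_1$ are Gibbsian for one short-range potential.

\begin{definition}
For $\Lambda=[1,L]^{d-1}\times[1,R]$ let
\begin{align*}
\tau_1(R,\delta)&=\liminf_{L\to\infty}\,-L^{1-d}\ln\mu_0(\bar x_\Lambda\ge m_1-\delta),\\
\tau_0(R,\delta)&=\liminf_{L\to\infty}\,-L^{1-d}\ln\mu_1(\bar x_\Lambda\le m_0+\delta).
\end{align*}
The {\bf slab costs} are $\tau_a=\lim_{\delta\downarrow0}\liminf_{R\to\infty}\tau_a(R,\delta)$, $a=0,1$.
\end{definition}

The limit in $\delta$ is increasing. Our basic tool is the following identity.

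\begin{theorem}\label{t.rec}
If a positive $\theta$ is short-range Gibbsian, then $\tau_0=\tau_1<\infty$.
\end{theorem}

The proof needs a lemma, valid for every $\theta$. It says that a region with almost the density of the upper phase resembles that phase in every other respect.

\begin{lemma}\label{l.dense}
For each $\delta>0$ there is $\kappa>0$ with the following property. Let $V$ be finite, and let $h$ be a function of $x_V$ that changes by at most $1/|V|$ when one spin is flipped. Then
\[
\mu_0\bigl(\bar x_V\ge m_1-\delta,\ |h-\mu_1(h)|>5\delta\bigr)\le3e^{-\kappa|V|}.
\]
\end{lemma}

\noindent{\bf Proof.}
Choose $T$ such that $Z=X^{1,T}$ has density at most $m_1+\delta$, and put $K=(2\rho T+1)^d$. Both $h(Z)$ and $\bar Z_V$ are functions of at most $K|V|$ independent columns $U(i,\cdot)$. Each column can change them by at most $K/|V|$. By the bounded differences inequality \cite{McD}, outside an event of probability $3\exp(-2\delta^2|V|/K^3)$ we have
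\[
|h(Z)-Eh(Z)|\le\delta,\qquad \bar Z_V\le m_1+2\delta .
\]
Since $X^1\le Z$, also $|Eh(Z)-\mu_1(h)|\le\delta$. Since $X^0\le Z$, the inequality $\bar X^0_V\ge m_1-\delta$ then implies that $X^0$ and $Z$ differ at no more than $3\delta|V|$ sites of $V$. In that case $|h(X^0)-h(Z)|\le3\delta$.\QED

\medskip\noindent{\bf Proof of Theorem \ref{t.rec}.}
Let $\Phi$ be a short-range potential for $\mu_0$ and $\mu_1$, and put
\[
c_r=\sum_{A\ni0,\ \diam A\ge r}\|\Phi_A\|_\infty .
\]
By (\ref{e.short}), $\sum_rc_r<\infty$. If $c_0=0$, then $\mu_0=\mu_1$ and both costs vanish, so assume $c_0>0$. Write $\Gamma=[1,L]^{d-1}$ and $N=L^{d-1}$. Fix $\eta,\delta'>0$. We always let $L\to\infty$ after fixing all other parameters.

\medskip\noindent\emph{Step 1: Boundary effects.}
Let $Q=\Gamma\times I$, where $I$ is an interval of $M$ integers. Its \emph{frame} $F$ of thickness $k\ge0$ consists of the $k$ layers of $\Gamma\times\Z$ just below $Q$ and the $k$ layers just above it. A set that contains $i\in Q$ and leaves $Q\cup F$ has diameter at least the distance from $i$ to $(Q\cup F)^c$. Summing over $i$ and over the faces of $Q\cup F$ gives
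\[
W_k:=\sum_{A\cap Q\ne\emptyset,\ A\not\subset Q\cup F}\|\Phi_A\|_\infty\le2N\sum_{r>k}c_r+O(L^{d-2}).
\]
Consider the events
\[
B_0=\{\bar x_Q\le m_0+\delta'\},\qquad B_1=\{\bar x_Q\ge m_1-\delta'\}.
\]
Changing the exterior changes $H_Q$ by at most $2W_0$, so $\mu_0(B_1)\ge e^{-4W_0}\mu_1(B_1)$. By mixing, $\mu_1(B_1)\to1$. Hence $\tau_1\le8\sum_{r>0}c_r<\infty$, and likewise for $\tau_0$.

Now fix $k\ge1$ with $8\sum_{r>k}c_r<\eta$ and define
\[
G(\xi)=\ln\frac{\gamma_Q(B_0|\xi)}{\gamma_Q(B_1|\xi)}.
\]
Let $\tilde G(\xi)$ be the value of $G$ after the exterior spins outside $F$ have been set to 0. Flipping one spin changes $\tilde G$ by at most $4c_0$, and for large $L$
\begin{equation}\label{e.trunc}
|G-\tilde G|\le4W_k\le\eta N.
\end{equation}
By Jensen's inequality, the $\mu_1$-mean of $\ln\gamma_Q(B_0|\xi)$ is at most $\ln\mu_1(B_0)$. The quantity $\gamma_Q(B_1|\xi)$ is always at least $(2e^{2c_0})^{-MN}$, and it exceeds $1/2$ with $\mu_1$-probability tending to 1. So the mean of its logarithm is $o(N)$. For large $L$, therefore,
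\begin{equation}\label{e.mean}
\mu_1(\tilde G)\le\ln\mu_1(B_0)+2\eta N.
\end{equation}

\noindent\emph{Step 2: Two walls and a gap.}
Put $\delta=\eta/(80c_0k)$ and take $\kappa$ from Lemma \ref{l.dense}. Choose $R\ge4k$ with
\[
\kappa R>\tau_1+2\eta,\qquad \tau_1(R,\delta)\le\tau_1+\eta .
\]
There is $L_0$ such that the average of $X^0$ over $[1,L_0]^{d-1}\times[1,R]$ is at least $m_1-\delta$ with probability greater than $\exp(-(\tau_1+2\eta)L_0^{d-1})$. Fix $T$ such that the same is true of $X^{0,T}$. Let $M$ be any integer with $(R+4\rho T)/M<\min(\delta'/2,1)$, and let $L$ be a multiple of $L_0$. Define the walls $V$ and the boxes $Q_j$ by
\[
V=\Gamma\times\bigl([1,R]\cup[M+1,M+R]\bigr),\qquad Q_j=\Gamma\times[j+1,j+M],\quad 0\le j\le R.
\]
We attach the index $j$ to the objects of Step 1 when $Q=Q_j$. Let
\[
E=\{\bar x_V\ge m_1-\delta\}\cap\bigcap_{j=0}^RB_{0,j}.
\]
We claim that for large $L$
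\begin{equation}\label{e.walls}
\mu_0(E)\ge\tfrac12e^{-(2\tau_1+4\eta)N}.
\end{equation}

Tile $V$ with $2N/L_0^{d-1}$ translates of $[1,L_0]^{d-1}\times[1,R]$. The event that $X^{0,T}$ has average at least $m_1-\delta$ on a given tile is decreasing in $U$. By Harris' inequality, all these events occur with probability at least $e^{-(2\tau_1+4\eta)N}$. They then force $\bar X^0_V\ge m_1-\delta$.

The tile events involve only variables $U(i,t)$ with $t>-T$ and $i$ within distance $\rho T$ of $V$. The restriction of $X^0$ to $\Gamma\times[R+2\rho T+1,M-2\rho T]$ involves none of these variables, so it is independent of the tile events. Its average is at most $m_0+\delta'/2$ with probability tending to 1. This middle region lies in every $Q_j$ and fills all but a fraction $\delta'/2$ of it. This proves (\ref{e.walls}).

\medskip\noindent\emph{Step 3: A typical frame.}
Let $J=\lfloor R/k\rfloor-1\ge R/(2k)$, and let $j$ run over $k,2k,\dots,Jk$. The frames $F_j$ are disjoint subsets of $V$. Since $|V|=2RN$, flipping one spin changes
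\[
h=\frac1{JN}\sum_j\tilde G_j
\]
by at most $4c_0/(JN)\le16c_0k/|V|$. Apply Lemma \ref{l.dense} to $h/(16c_0k)$. The part of $E$ on which $|h-\mu_1(h)|>\eta$ has $\mu_0$-probability at most $3e^{-2\kappa RN}$, which is negligible against (\ref{e.walls}). On the rest of $E$, by (\ref{e.mean}) and (\ref{e.trunc}), some $j$ satisfies
\[
G_j\le g:=\ln\mu_1(B_0)+4\eta N.
\]

\noindent\emph{Step 4: Filling the gap.}
The function $G_j$ depends only on the spins outside $Q_j$. The Gibbs property of $\mu_0$ gives
\[
\mu_0\bigl(B_{0,j}\cap\{G_j\le g\}\bigr)
=\int_{\{G_j\le g\}}e^{G_j(\xi)}\gamma_{Q_j}(B_{1,j}|\xi)\,d\mu_0\le e^g\mu_0(B_1).
\]
Summing over $j$, we obtain for all large multiples $L$ of $L_0$
\[
\tfrac14e^{-(2\tau_1+4\eta)N}\le Je^{4\eta N}\mu_1(B_0)\,\mu_0(B_1).
\]
Thus $\tau_0(M,\delta')+\tau_1(M,\delta')\le2\tau_1+8\eta$ for every large $M$. Letting $M\to\infty$ and then $\delta',\eta\to0$ gives $\tau_0\le\tau_1$. Exchanging zeros and ones gives the opposite inequality.\QED

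\section{General results}\label{s.gen}

Let $\theta<\theta'$ at every configuration, and mark with a prime the objects belonging to $\theta'$. We say that $\theta$ and $\theta'$ are \emph{linked} if
\[
P_{\theta'}^t\,\mu_1\to\mu_1'\quad\text{and}\quad P_\theta^t\,\mu_0'\to\mu_0\qquad(t\to\infty).
\]
The first sequence always increases to an invariant measure of $P_{\theta'}$ lying between $\mu_1$ and $\mu_1'$, and the second behaves symmetrically. So the condition only says that no further phase intervenes: the two automata have the same pair of coexisting phases.

\begin{theorem}[Phase rule]\label{t.rule}
Let $\theta<\theta'$ be positive and linked, and let $\tau_0+\tau_1>0$. Then at most one of $\theta,\theta'$ is short-range Gibbsian.
\end{theorem}

This theorem has no smallness assumption. For planar eroders with small noise, its hypotheses hold automatically. As in \cite{FT}, a non-constant transition function $f$ with values in $\{0,1\}$ is called \emph{standard}, and $D_f$ denotes the deterministic automaton it defines. A constant configuration \emph{attracts} $D_f$ if each of its finite modifications returns to it in finite time. We regard transition functions as points of the Euclidean space with one coordinate for each pattern on $\{\|i\|\le\rho\}$.

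\begin{theorem}\label{t.plane}
Let $d=2$, let $f$ be standard, and let both ``all zeros'' and ``all ones'' attract $D_f$. There is $\epsi>0$ such that the set $\mathcal N$ of positive $\theta$ with $|\theta-f|\le\epsi$ has the following properties.
\begin{itemize}
\item[a)] Every member of $\mathcal N$ has $\mu_0\ne\mu_1$.
\item[b)] No two short-range Gibbsian members of $\mathcal N$ satisfy $\theta<\theta'$. Consequently these members lie on one Lipschitz hypersurface, and form a nowhere dense set of measure zero.
\item[c)] Among the noises $\theta_{p,q}=p+(1-p-q)f$, $0<p,q\le\epsi$, at most one is short-range Gibbsian for each value of $p+q$. If $f$ commutes with the exchange of zeros and ones, none with $p\ne q$ is.
\end{itemize}
\end{theorem}

Note that $\mathcal N$ has non-empty interior.

A measure $\mu$ is \emph{weakly Gibbsian} for $\Phi$ if all the series $H_Q$ converge absolutely on a set of full measure, closed under translations and under changes of finitely many spins, and the $\gamma_Q$ are the conditional laws of $\mu$. Order $\Z^d$ lexicographically and put
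\[
S_k=\{j<0:\|j\|\le k\},\qquad A_{i,k}=i+(S_k\cup\{0\}),\qquad k\ge0.
\]

\begin{theorem}\label{t.weak}
Let $f$ be standard, in any dimension $d>1$, and let ``all zeros'' attract $D_f$. There is $\epsi>0$ such that if $\theta\le\max(f,\epsi)$ and $\theta(\text{all zeros})>0$, then $\mu_0$ is weakly Gibbsian. The potential is carried by the sets $A_{i,k}$ and satisfies
\begin{equation}\label{e.decay}
|\Phi_{A_{i,k}}(x)|\le e^{-k/4}\ \text{ for }k>\ell(\sigma_ix),\qquad\text{where }\ \mu_0(\ell\ge n)\le50\,e^{-n/4}.
\end{equation}
If ``all ones'' also attracts $D_f$, then $\epsi$ can be chosen so that, for positive $\theta$ with $|\theta-f|\le\epsi$, one potential has these properties for both $\mu_0$ and $\mu_1$.
\end{theorem}

The first part includes the totally asymmetric noise of \cite{FT}, and the second includes the NEC model with symmetric noise.

\section{Proof of Theorem \protect\ref{t.rule}}

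The first lemma adapts to automata an inequality from percolation theory \cite[Theorem 2.38]{Gri}.

\begin{lemma}\label{l.power}
If $\theta\le(\theta')^\lambda$ with $\lambda\ge1$, then $\mu_0(A)\le\mu_0'(A)^\lambda$ for every increasing local event $A$.
\end{lemma}

\noindent{\bf Proof.}
Let $g\ge0$ be a non-decreasing function of one spin, and let $u\le v^\lambda$. Minkowski's inequality gives
\[
\bigl((1-u)g(0)^\lambda+ug(1)^\lambda\bigr)^{1/\lambda}\le g(0)+(g(1)-g(0))u^{1/\lambda}\le(1-v)g(0)+vg(1).
\]
Averaging over one spin preserves non-negativity and monotonicity, so we may apply this to several sites in turn. Write $E_\theta^tg(x)$ for the expectation of $g$ after $t$ steps from $x$. We get $E^1_\theta(g^\lambda)\le(E^1_{\theta'}g)^\lambda$ for every local, non-negative, non-decreasing $g$. The function $E^1_{\theta'}g$ is of the same kind, so by induction $E^t_\theta(g^\lambda)\le(E^t_{\theta'}g)^\lambda$. Take $g$ to be the indicator of $A$, start from all zeros, and let $t\to\infty$.\QED

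\begin{lemma}\label{l.mono}
If $\theta\le(\theta')^\lambda$ with $\lambda\ge1$, and $P_{\theta'}^t\mu_1\to\mu_1'$, then $\tau_1'\le\tau_1/\lambda$.
\end{lemma}

\noindent{\bf Proof.}
Assume $\tau_1<\infty$ and fix $\eta,\delta'\in(0,1)$. Let $\varphi(x)$ be the probability of a 1 at the origin after $t$ steps of $P_{\theta'}$ from $x$. Choose $t$ so that $\mu_1(\varphi)\ge m_1'-\delta'/4$. The function $\varphi$ is non-decreasing and depends on $K=(2\rho t+1)^d$ spins. For $\Lambda=[1,L]^{d-1}\times[1,R]$ put
\[
h(x)=|\Lambda|^{-1}\sum_i\varphi(\sigma_ix),
\]
where $i$ runs over the sites whose $\rho t$-neighborhood lies in $\Lambda$. For large $R$ and $L$ we have $\mu_1(h)\ge m_1'-\delta'/3$.

Apply Lemma \ref{l.dense} to $h/K$ with $\delta=\delta'/(30K)$. The increasing event $A=\{h\ge m_1'-\delta'/2\}$ satisfies
\[
\mu_0(A)\ge\mu_0(\bar x_\Lambda\ge m_1-\delta)-3e^{-\kappa RN},\qquad N=L^{d-1}.
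\]
There are arbitrarily large $R$ with $\tau_1(R,\delta)\le\tau_1+\eta$ and $\kappa R>\tau_1+2\eta$. For each of them, $\mu_0(A)\ge\frac12e^{-(\tau_1+2\eta)N}$ for infinitely many $L$.

After $t$ steps of $P_{\theta'}$ from a configuration in $A$, the expected average over $\Lambda$ is at least $m_1'-\delta'/2$. Hence that average is at least $m_1'-\delta'$ with probability at least $\delta'/2$. By the invariance of $\mu_0'$ and Lemma \ref{l.power},
\[
\mu_0'(\bar x_\Lambda\ge m_1'-\delta')\ge\frac{\delta'}2\,\mu_0'(A)\ge\frac{\delta'}2\,\mu_0(A)^{1/\lambda}.
\]
So $\tau_1'(R,\delta')\le(\tau_1+2\eta)/\lambda$ for arbitrarily large $R$. Let $\delta',\eta\to0$.\QED

\medskip
Now we prove the theorem. Since $0<\theta<\theta'<1$ and both functions take finitely many values, $\theta\le(\theta')^\lambda$ for some $\lambda>1$. Lemma \ref{l.mono} gives $\tau_1'\le\tau_1/\lambda$. The same lemma with exponent 1, and with zeros and ones exchanged, gives $\tau_0\le\tau_0'$. If both automata were short-range Gibbsian, Theorem \ref{t.rec} would give $0<\tau_0=\tau_1<\infty$ and
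\[
\tau_1=\tau_0\le\tau_0'=\tau_1'\le\tau_1/\lambda,
\]
which is impossible.\QED

\section{Proof of Theorem \protect\ref{t.plane}}

We begin with estimates valid in every dimension. Let ``all zeros'' attract $D_f$, and let $Y$ be the lower solution of (\ref{e.traj}) for the transition function $\max(f,\epsi)$. It dominates the lower solution for every $\theta\le\max(f,\epsi)$. A space-time point $z$ is an \emph{error} if $U(z)\le\epsi$.

We use the following outcome of Toom's Peierls argument \cite{too80}; see \cite{SST} for a detailed account, in which the sets below are the sets of sinks of Toom contours.

\begin{quote}
\emph{There are an integer $C\ge1$ and, for each $n\ge1$, a family of at most $C^n$ subsets of $\Z^{d+1}$, all independent of $\epsi$, with the following properties. Each set $W$ of the $n$-th family has $n$ points, all within distance $Cn$ of the origin. Whenever $Y(z)=1$, there is a set $W$ in one of the families such that $z+W$ consists of errors.}
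\end{quote}

We call $z+W$ a \emph{witness} for $z$, of size $n$. The \emph{parents} of $(i,t)$ are the points $(j,t-1)$ with $\|j-i\|\le\rho$. Two points are \emph{adjacent} if their distance is at most $2\rho$. Thus a point and its parents are pairwise adjacent. A \emph{path} is a sequence of points in which consecutive ones are adjacent.

\begin{lemma}\label{l.sparse}
If $\epsi$ is small enough, the following hold.
\begin{itemize}
\item[a)] Given $L$ points on a line parallel to a coordinate axis, the probability that $Y=1$ on at least half of them is at most $4^{-L}$.
\item[b)] Let $Y,Y'$ be two copies of $Y$, coupled in any way, and let $n\ge1$. The probability that $\max(Y,Y')=1$ along some path from a given point to a point at distance at least $n$ is at most $e^{-n}$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
a) Suppose $Y=1$ on a given set $F$ of $l$ points of the line. Choose a witness of some size $n_z$ for each $z\in F$. By Vitali's covering lemma, the balls with centers $z$ and radii $Cn_z$ have a disjoint subfamily whose threefold enlargements cover $F$. An enlarged ball contains at most $7Cn_z$ points of the line. So the witnesses of the subfamily are disjoint and have total size at least $l/(7C)$. Summing over subfamilies and witnesses bounds the probability by
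\[
(C\epsi)^{l/(14C)}\Bigl(1+\sum_{n\ge1}(C\epsi)^{n/2}\Bigr)^l\le64^{-l}
\]
for small $\epsi$. There are at most $2^L$ choices of $F$ with $l=\lceil L/2\rceil$, and a) follows.

b) For each point $z$ of the path choose a copy in which it equals 1, and a witness of size $n_z$ in that copy. Surround $z$ by the ball of radius $C_1n_z$, where $C_1=C+\rho$. Balls of consecutive points intersect. Take a shortest chain of intersecting balls that joins the first ball to the last. Non-consecutive balls of this chain are disjoint, and the total size $s$ of its witnesses is at least $n/(2C_1)$.

For given $s$ there are at most $C_2^s$ choices of the sizes, centers, copies and witnesses in the chain, where $C_2$ does not depend on $\epsi$. Indeed, consecutive centers with sizes $n',n''$ are within distance $C_1(n'+n'')$ of each other. Divide the chain into four classes, according to the parity of the position and the copy. One class has total size at least $s/4$. Its witnesses are disjoint and belong to the same copy, so the probability that they consist of errors is at most $\epsi^{s/4}$. If $C_2\epsi^{1/4}\le\frac12e^{-2C_1}$, the sum over $s$ is at most $e^{-n}$.\QED

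\medskip
Now let $d=2$, and take $\epsi$ so small that the lemma holds both as stated and with zeros and ones exchanged. For $\theta\in\mathcal N$, part a) of the lemma with $L=1$ gives $m_0\le1/4$ and $m_1\ge3/4$. This proves assertion a) of the theorem.

If the average over an $L\times R$ rectangle is at least $m_1-1/4$, then at least half of one of its $R$ rows consists of ones. Under $\mu_0$ this has probability at most $R\,4^{-L}$. Hence $\tau_1\ge\ln4$.

Next, any $\theta<\theta'$ in $\mathcal N$ are linked. To see this, compare the lower solution for $\theta$ with the process that follows the lower solution for $\theta'$ until time $-t$ and then evolves by $\theta$. Both use the same $U$, and both lie below $Y$. If they differ at a point after time $-t$, they differ at one of its parents. So a difference at $(i,0)$ yields a path down to time $-t$ on which $Y=1$. This has probability at most $e^{-t}$, whence $P_\theta^t\mu_0'\to\mu_0$. The other limit is symmetric.

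Theorem \ref{t.rule} now gives the first statement of b). Write a short-range Gibbsian member as $u+s\mathbf 1$, where $\mathbf 1=(1,\dots,1)$ and $u\perp\mathbf1$. Two such members are not strictly ordered, so $|s-s'|\le\|u-u'\|_\infty$. Thus all of them lie on the graph of a Lipschitz function on $\mathbf1^\perp$.

For c), two different noises with the same $p+q$ differ by a non-zero constant, so they are strictly ordered. If $f$ commutes with the exchange of zeros and ones, this exchange turns $\theta_{p,q}$ into $\theta_{q,p}$ and preserves short-range Gibbsianness. So $p\ne q$ is excluded.\QED

\section{Proof of Theorem \protect\ref{t.weak}}

Take $\epsi<1$ as in Lemma \ref{l.sparse} and write $\mu=\mu_0$.

\subsection{Two properties of the lower phase}

\begin{lemma}\label{l.modify}
If $\mu(B)=0$, then for $\mu$-almost every $x$ no finite modification of $x$ belongs to $B$. In particular, all cylinders have positive measure.
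\end{lemma}

\noindent{\bf Proof.}
Let $X$ be the lower solution at times $t\le0$, let $Q$ be finite, and let $x'$ agree with $X(\cdot,0)$ outside $Q$. Let $\mathcal C$ be the union of the connected components of $\{X=1\}$ that meet or are adjacent to $Q\times\{0\}$. It is almost surely finite by Lemma \ref{l.sparse}b). Define $X'$ to be $x'$ at time 0. At negative times let it be $X$ with the ones of $\mathcal C$ erased.

Let $\mathcal K$ be the finite set of points at times $t\le0$ that lie in $Q\times\{0\}$, lie in $\mathcal C$, or have a parent in $\mathcal C$. Outside $\mathcal K$, the field $X'$ satisfies (\ref{e.traj}). At a point of $\mathcal K$, all parents are zero in $X'$. Since $0<\theta(\text{all zeros})<1$, a set of positive measure of new values of $U$ on $\mathcal K$ makes $X'$ satisfy (\ref{e.traj}) everywhere. It is then the lower solution for the new $U$, because that solution is unchanged at times before $\mathcal K$.

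By Fubini's theorem, for almost every $U$ and every finite $\mathcal K$, almost every new choice of $U$ on $\mathcal K$ gives a time-zero configuration outside $B$. Hence $x'\notin B$.\QED

\medskip
The next lemma rests on the exchange of two copies along a cluster of disagreement, a device due to van den Berg \cite{vdB}; see also \cite{BM}. Each copy, taken alone, has the unconditioned law, so Toom's estimates apply to it.

\begin{lemma}\label{l.screen}
Let $S\subset S'$ be finite sets not containing $i$. Suppose that $S'\setminus S$ is at distance at least $n\ge1$ from $i$. Then
\begin{equation}\label{e.screen}
\int\bigl|\mu(x_i=1|x_{S'})-\mu(x_i=1|x_S)\bigr|\,d\mu\le e^{-n}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
It suffices to prove this for the law of $X^{0,T}$ and let $T\to\infty$. Start the process from all zeros at time $-T$. Restrict it to the finite set formed by $(S'\cup\{i\})\times\{0\}$ and its ancestors after time $-T$. Its law $\pi$ is a product of factors, each involving one point and its parents.

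Take two copies of $U$ that are conditionally independent given the values of the process on $S\times\{0\}$. The resulting processes $X,X'$ have joint weights
\[
\frac{\pi(y)\,\pi(y')\,\mathbf 1\{y_S=y'_S\}}{\pi(y_S)},
\]
where $y_S$ denotes the values on $S\times\{0\}$. Let $\mathcal C$ be the connected component of $(i,0)$ in $\{X\ne X'\}$, taken to be empty if the copies agree there. Exchanging $X$ and $X'$ on $\mathcal C$ is an involution. It preserves the joint weights, because each pair of corresponding factors is either unchanged or exchanged.

Let $b(x_{S'})=\pm1$ be the sign of the difference in (\ref{e.screen}). The integral equals
\[
E\bigl[(X(i,0)-X'(i,0))\,b(X)\bigr].
\]
On the event that $\mathcal C$ avoids $(S'\setminus S)\times\{0\}$, the exchange reverses the first factor and preserves the second. So this event contributes zero. On its complement there is a path from $(i,0)$ to distance at least $n$ along which $\max(X,X')=1$. By Lemma \ref{l.sparse}b) this has probability at most $e^{-n}$.\QED

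\medskip
Write $\mu(x_i|x_S)$ for the conditional probability of the value actually taken at $i$. It is less than $s$ with probability at most $2s$. Take $s=e^{-n/4}$, and apply Markov's inequality to (\ref{e.screen}) at the level $e^{-n/2}$. Under the hypotheses of the lemma we obtain
\begin{equation}\label{e.log}
\mu\Bigl(\bigl|\ln\mu(x_i|x_{S'})-\ln\mu(x_i|x_S)\bigr|>e^{-n/4}\Bigr)\le5e^{-n/4}.
\end{equation}

\subsection{The potential}

We use a telescoping construction, in the spirit of \cite{Koz,MRV}. For the first part of the theorem put $g_k(x)=\mu_0(x_0|x_{S_k})$.

For the second part, take $\epsi$ so small that everything above also holds for $\mu_1$. Put $g_k(x)=\mu_a(x_0|x_{S_k})$, where $a$ is the majority value of $x$ on the $k$ sites $(0,\dots,0,-j)$, $1\le j\le k$, with ties giving 0. Under either phase, the wrong $a$ is selected with probability at most $4^{-k}$, by Lemma \ref{l.sparse}a). From now on $\mu$ denotes any phase covered by the theorem.

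Define
\[
\phi_0=-\ln g_0,\qquad \phi_k=-\ln\frac{g_k}{g_{k-1}}\quad(k\ge1),\qquad \Phi_{A_{i,k}}(x)=\phi_k(\sigma_ix).
\]
These functions are finite by Lemma \ref{l.modify}. By (\ref{e.log}),
\begin{equation}\label{e.term}
\mu\bigl(|\phi_k|>e^{-k/4}\bigr)\le5e^{-k/4}+4^{-k}+4^{1-k}\le10\,e^{-k/4}\qquad(k\ge1).
\end{equation}
Let $\ell(x)$ be the supremum of the $k\ge1$ with $|\phi_k(x)|>e^{-k/4}$, or 0 if there are none. Summing (\ref{e.term}) gives (\ref{e.decay}).

For a finite $Q$, only $O(k^d)$ of the sets $A_{i,k}$ meet $Q$. By (\ref{e.term}) and the Borel--Cantelli lemma, $H_Q$ converges absolutely almost surely. By Lemma \ref{l.modify}, the set of $x$ for which all the $H_Q$ converge absolutely at all finite modifications of $x$ has full measure. It is closed under translations and finite modifications.

\subsection{The conditional laws}

Let $V=[-n,n]^d$ and $k=\lfloor n/3\rfloor$. The chain rule gives
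\[
\ln\mu(x_V)=\sum_{i\in V}\ln\mu\bigl(x_i\,\big|\,x_j,\ j\in V,\ j<i\bigr).
\]
By (\ref{e.log}) and the Borel--Cantelli lemma, almost surely as $n\to\infty$,
\begin{equation}\label{e.chain}
\ln\mu(x_V)=\sum_{i\in V}\ln\mu\bigl(x_i\,\big|\,x_{V\cap(i+S_k)}\bigr)+O(n^de^{-n/12}).
\end{equation}
Also almost surely, for all large $n$ and all $i$ with $\|i\|\le n-k$, the $i$-th term of (\ref{e.chain}) equals
\[
\ln g_k(\sigma_ix)=-\sum_{l\le k}\phi_l(\sigma_ix).
\]
By Lemma \ref{l.modify}, both statements hold almost surely for all finite modifications of $x$ at once.

Let $x'$ agree with $x$ outside a finite set $Q$. For large $n$, the sites $i$ with $\|i\|>n-k$ are at distance greater than $k$ from $Q$. Their terms in (\ref{e.chain}) are therefore the same for $x$ and $x'$. Hence
\[
\ln\frac{\mu(x'_V)}{\mu(x_V)}
=\sum_{l\le k}\ \sum_{i:\,A_{i,l}\cap Q\neq\emptyset}\bigl[\phi_l(\sigma_ix)-\phi_l(\sigma_ix')\bigr]+o(1)
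\longrightarrow H_Q(x)-H_Q(x').
\]
So the conditional law of the spins in $Q$ given $x_{V\setminus Q}$ converges almost surely to $\gamma_Q(\cdot|x)$. By the martingale convergence theorem, its limit is the conditional law given all the spins outside $Q$.\QED

\section{Final notes}

{\bf Note 1.~} The planarity in Theorem \ref{t.plane} served only to show that a slab has positive cost. For $d>2$ the conclusions hold whenever that cost is positive throughout $\mathcal N$. An example is a planar eroder acting in each plane spanned by the first and last axes, with an arbitrary small positive noise coupling these planes. The process $Y$ is then independent from plane to plane. A slab of average at least $5/8$ has a layer in which at least a quarter of the $L^{d-2}$ lines parallel to the first axis are at least half full. Lemma \ref{l.sparse}a) gives $\tau_1>0$. For eroders with $\tau_0=\tau_1=0$ our method gives no conclusion.

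\medskip
{\bf Note 2.~} Let $\psi$ be the binary entropy function. It is concave and satisfies $|\psi(u)-\psi(v)|\le\psi(|u-v|)$. So Lemma \ref{l.screen} bounds the conditional mutual information of $x_i$ and $x_{S'\setminus S}$, given $x_S$, by $\psi(e^{-n})\le(n+1)e^{-n}$. This quantity is currently used to compare non-equilibrium steady states with equilibrium ones \cite{CG}. Theorems \ref{t.plane} and \ref{t.weak} show that its exponential decay can go together with the absence of any short-range Hamiltonian.

\medskip
{\bf Note 3.~} The first moment in (\ref{e.short}) enters through Step 1 of the proof of Theorem \ref{t.rec}. There a frame of fixed thickness must isolate a gap of arbitrary thickness. We do not know whether the phase rule holds for all absolutely summable potentials.

\medskip
{\bf Note 4.~} For the NEC model with $p=q$, the identity $\tau_0=\tau_1$ holds by symmetry, so it gives no obstruction. Theorem \ref{t.weak} provides this model with a Hamiltonian on typical configurations. A proof that it has no uniformly summable one would have to distinguish its noise from the symmetric noise of Example 3.

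\end{document}
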